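\documentclass[a4paper,11pt]{article}

\usepackage{mathtools}
\usepackage{amssymb,amsfonts,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\isomto}{\xrightarrow{\sim}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\setlist[enumerate,1]{label=(\arabic*)}

\begin{document}

\title{A Classification of Modular Upho Lattices\\ by Affine Buildings}
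\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A poset is upho if it is isomorphic to each of its principal filters. Stanley conjectured that every indecomposable modular upho lattice with a complemented interval of rank three is a lattice of submodules over a discrete valuation ring. Hopkins conjectured that all modular upho lattices come from affine buildings.

We settle both conjectures by classifying the modular upho lattices of finite type. The main argument needs no symmetry. If all elements of a finitary modular lattice have the same finite number of upper covers, then the lattice is, in a unique way, a product of copies of $\N$ and walk posets of thick affine buildings of type A. This proves Hopkins's conjecture. Stanley's conjecture holds, with noncommutative rings allowed, as soon as there is a complemented interval of rank four, and it fails in rank three.

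We also give a group-theoretic criterion for a modular upho lattice to come from a monoid. It implies that for $n\geq 9$ the subgroups of $p$-power index in $\Z^n$ form a non-multiplicable upho lattice.
\end{abstract}

\tableofcontents

\newpage

\section{Introduction}

A poset $P$ is \textbf{upho (upper homogeneous)} if each principal filter $U(a):=\{x\in P\mid x\geq a\}$ is isomorphic to $P$. The notion is due to Stanley. Gao, Guo, Seetharaman, and Seidel \cite{GGSS22} and Fu, Peng, and Zhang \cite{FPZ24} obtained many upho posets from left-cancellative monoids. Matsuoka \cite{Mat26} showed that not all of them arise in this way. His counterexample is the walk poset
\[
 P(G,v_0):=\{(v,m)\in V(G)\times\N\mid \text{some walk of length $m$ leads from $v_0$ to $v$}\}
\]
of the Petersen graph.

Hopkins \cite{Hop25} posed the problem of classifying upho \emph{lattices}. The only distributive ones are the lattices $\N^r$, and the next case is that of modular lattices. The basic example is Stanley's: if $R$ is a discrete valuation ring with finite residue field, then the submodules of finite colength in $R^n$, ordered by reverse inclusion, form a modular upho lattice. Stanley conjectured that, apart from low ranks, there are no other indecomposable examples \cite[Conjecture~1.1]{GGSS22}. Hopkins observed that sufficiently symmetric affine buildings also give modular upho lattices, and conjectured that they give all of them \cite[Section~1]{Hop25}.

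In this paper we carry out the classification. We use only one consequence of the upho property, namely that all elements have the same finite number of upper covers. We show (Theorem~\ref{thm:main}) that a finitary modular lattice with this property is uniquely a product of lattices of four kinds:
\[
 \N,\qquad P(T_d,v_0),\qquad P(X,v_0),\qquad L_n(D).
\]
Here $T_d$ is the regular tree of degree $d\geq3$, and $X$ is a thick, locally finite building of type $\widetilde A_2$, viewed as a directed graph. The lattice $L_n(D)$, with $n\geq4$, is Stanley's example over the valuation ring of a local division algebra $D$. The product is upho exactly when the directed graphs $X$ that occur are vertex-transitive. So, outside rank three, a constant number of upper covers already forces a modular lattice to be upho.

Hopkins's conjecture follows at once. Stanley's conjecture becomes true after two changes: rank three must be replaced by rank four, and the ring must be allowed to be noncommutative. Neither change can be omitted (Corollary~\ref{cor:conjectures}).

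The proof has three steps. Write $x^+$ for the join of the upper covers of $x$. A counting argument shows that $x\mapsto x^+$ is an isomorphism onto a principal filter. A second count lets us transport the irreducible factors of the interval $[x,x^+]$ along covering relations, and this splits the whole lattice as a product. Finally, we identify the factors using Hirai's lattice-theoretic description of affine buildings \cite{Hir20} and the classification of affine buildings by Bruhat and Tits.

The closest earlier result is due to Dietzel \cite{Die23}, who built on work of Rump \cite{Rum15}. For modular Garside groups, and more generally for modular noetherian right $\ell$-groups with a strong order unit, he proved a product decomposition and coordinatized the factors of rank at least four by noncommutative discrete valuation rings. There a group acts regularly on the lattice, and in Hirai's theorem the map $x\mapsto x^+$ is assumed to be an automorphism. We assume neither. The difference is substantial: for given $n\geq3$ and a given residue field there are infinitely many lattices $L_n(D)$, and only finitely many of them come from a group.

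Finally, we return to monoids. We show that a modular upho lattice is multiplicable if and only if its natural downward extension has a regular group of automorphisms (Theorem~\ref{thm:sabidussi}). Together with a theorem of Mohammadi and Salehi Golsefidy, this shows that the subgroups of $p$-power index in $\Z^n$ form a non-multiplicable lattice for $n\geq9$. Thus the conjecture in \cite{Mat26} that all upho lattices are multiplicable fails even for Stanley's example.

\section{Preliminaries}

\subsection{Upho Lattices}

Throughout, every interval of a poset is assumed to have finite length. We write $x\lessdot y$ if $y$ covers $x$, and we call the pair $(x,y)$ an \textbf{edge}. A poset is \textbf{finitary} if each element has finite height. As in \cite{GGSS22,Hop25}, upho posets are assumed to be $\N$-graded and of finite type, that is, to have finitely many elements of each rank. We exclude the one-element poset.

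For an element $x$ of a lattice, we put
\[
 x^+:=\bigvee\{a\mid x\lessdot a\},\qquad C_x:=[x,x^+],
\]
provided that the join exists. The map $\sigma\colon x\mapsto x^+$ is the \textbf{ascending operator}. The \textbf{core} of an upho lattice with minimum $0$ is $C_0$. A lattice with more than one element is \textbf{indecomposable} if it is not a direct product of two such lattices.

\begin{dfn}
 A finitary lattice is \textbf{up-regular} of degree $r$, where $1\leq r<\infty$, if every element has exactly $r$ upper covers.
\end{dfn}

Every upho lattice is up-regular. An up-regular modular lattice has a minimum $0$ and a rank function $\rho$, and it has finitely many elements of each rank.

\begin{dfn}
 An upho poset is \textbf{multiplicable} if it carries a left-cancellative monoid structure $*$ such that $a\leq b$ if and only if $a*c=b$ for some $c$.
\end{dfn}

The two conjectures that we address are the following.

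\begin{conj}[Stanley, {\cite[Conjecture~1.1]{GGSS22}}]\label{conj:stanley}
 Let $L$ be an indecomposable modular upho lattice with a complemented interval of rank three. Then there are $n$ and a local principal ideal domain $R$ with finite residue field such that $L$ is the lattice of submodules of finite colength in $R^n$, ordered by reverse inclusion.
\end{conj}

\begin{conj}[Hopkins, {\cite[Section~1]{Hop25}}]\label{conj:hopkins}
 Every modular upho lattice arises from a sufficiently symmetric affine building.
\end{conj}

The second conjecture is stated informally in \cite{Hop25}. Corollary~\ref{cor:conjectures} gives it a precise form.

\subsection{Modular Lattices}

In a modular lattice, all maximal chains of an interval have the same length, and
\begin{equation}\label{eq:dedekind}
 [x\wedge y,x]\isomto[y,x\vee y],\qquad z\mapsto z\vee y
\end{equation}
is an isomorphism. In particular, two distinct upper covers $a,b$ of $x$ are covered by $a\vee b$, and dually. We call $x,a,b,a\vee b$ a \textbf{diamond}.

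Edges $(u,v)$ and $(u',v')$ are \textbf{transposed} if $v\wedge u'=u$ and $v\vee u'=v'$. Opposite edges of a diamond are transposed. Conversely, transposed edges are connected by a ladder of diamonds, obtained by joining $v$ with the terms of a maximal chain of $[u,u']$.

We use the following classical facts about a modular lattice $C$ of finite positive length; see \cite[Chapter~IV]{Bir67}.
\begin{enumerate}[label=(M\arabic*)]
 \item $C$ is complemented if and only if its maximum is a join of atoms, if and only if its minimum is a meet of coatoms. In that case every interval is complemented and every element is a join of atoms.
 \item A complemented $C$ is uniquely a product $C^1\times\dots\times C^k$ of indecomposable complemented modular lattices. Such factors are called \textbf{irreducible}. A complemented $C$ is irreducible if and only if each of its intervals of length two has at least three middle elements.
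\end{enumerate}
By (M1), the intervals $C_x$ of a modular lattice are complemented.

Each edge of $C=C^1\times\dots\times C^k$ changes exactly one coordinate. This divides the edges of $C$ into $k$ \textbf{classes}. Transposed edges belong to the same class. A maximal chain meets every class, and the number of its edges in the $i$th class is the length of $C^i$. By (M2), a nontrivial interval of an irreducible lattice is irreducible, which gives the following.
\begin{enumerate}[label=(M\arabic*),start=3]
 \item Two edges of an interval $I$ of $C$ are in the same class of $I$ if and only if they are in the same class of $C$.
\end{enumerate}

\subsection{Affine Buildings and Walk Posets}

We extend the construction of \cite{Mat26} to directed graphs, which may be infinite.

\begin{dfn}
 Let $G$ be a directed graph and $v_0$ a vertex. The \textbf{walk poset} $P(G,v_0)$ consists of the pairs $(v,m)$ such that some directed walk of length $m$ leads from $v_0$ to $v$. We put $(v,m)\leq(w,m')$ if $m\leq m'$ and some directed walk of length $m'-m$ leads from $v$ to $w$.
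\end{dfn}

For buildings we refer to \cite{Ron89}. A building $X$ of type $\widetilde A_{n-1}$, where $n\geq2$, is a simplicial complex whose maximal simplices, the \textbf{chambers}, have $n$ vertices. It is \textbf{thick} if each simplex of codimension one lies in at least three chambers. For $n=2$ it is a tree without leaves. For $n=3$, each vertex link of a thick building is the incidence graph of a projective plane.

The vertices of $X$ fall into $n$ types, with one vertex of each type in every chamber, and this partition is unique. The types are the nodes of the Coxeter diagram, which is an $n$-cycle for $n\geq3$. An \textbf{orientation} is a numbering $\tau$ of the types by $\Z/n$ along the diagram. It is unique up to $\tau\mapsto\pm\tau+c$. We regard an oriented building as a directed graph by putting
\[
 v\to w\iff \text{$v$ and $w$ are adjacent and }\tau(w)=\tau(v)+1.
\]
For $n=2$, every edge is directed both ways.

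\begin{dfn}[\cite{Hir20}]
 A modular lattice $K$ with more than one element is \textbf{uniform} if its ascending operator $\sigma$ is everywhere defined and is an automorphism.
\end{dfn}

A uniform lattice has a grading $\rho\colon K\to\Z$. The number $n=\rho(x^+)-\rho(x)$ does not depend on $x$, and we call it the \textbf{uniform rank}. Let $X(K)$ be the simplicial complex whose vertices are the $\sigma$-orbits $[x]$ and whose simplices are the images of the chains contained in the intervals $C_x$.

\begin{prop}[Hirai, {\cite[Theorem~1.2 and Section~3]{Hir20}}]\label{prop:hirai}
 If $K$ is a uniform modular lattice of uniform rank $n\geq2$, then $X(K)$ is a building of type $\widetilde A_{n-1}$, and every building of this type arises in this way. The opposite lattice of $K$ is also uniform, with ascending operator $\sigma^{-1}$.
\end{prop}

We translate this into the language of walk posets.

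\begin{lem}\label{lem:dictionary}
 Let $K$ be uniform of uniform rank $n\geq2$, and let $X=X(K)$. Then $X$ is locally finite if and only if every $C_x$ is finite, and $X$ is thick if and only if every $C_x$ is irreducible. In the thick case, $\rho\bmod n$ is an orientation, and
 \[
  U(x)\cong P(X,[x])\qquad\text{for all }x\in K.
 \]
 Passing to the opposite lattice reverses all arrows.
\end{lem}

\begin{proof}
 An element of $K$ is determined by its orbit and its rank. The neighbors of $[x]$ correspond to the elements $y$ with $x<y<x^+$, which gives the first claim.

 The chambers correspond to the chains $\cdots\lessdot x_i\lessdot x_{i+1}\lessdot\cdots$ with $\rho(x_i)=i$ and $x_{i+n}=x_i^+$. The ways of replacing the vertex $[x_i]$ of such a chamber correspond to the middle elements of $[x_{i-1},x_{i+1}]$. Every interval of length two in some $C_x$ occurs in this way, so the second claim follows from (M2).

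 The map $\rho\bmod n$ is bijective on each chamber, so it numbers the types. Two vertices with non-consecutive numbers can be replaced independently of each other, so their types are not adjacent in the Coxeter diagram. Hence the numbering follows the diagram.

 If $[x]\to w$, then the representative $y$ of $w$ with $x<y<x^+$ covers $x$. Thus saturated chains going up from $x$ correspond bijectively to directed walks from $[x]$, and $y\mapsto([y],\rho(y)-\rho(x))$ is the required isomorphism. The opposite lattice has the same complex and the grading $-\rho$, which gives the last claim.
\end{proof}

The proof also shows that the chambers are the vertex sets of the closed directed walks of length $n$. Hence the automorphisms of the directed graph are exactly the automorphisms of the building that shift $\tau$ by a constant.

\begin{lem}\label{lem:extend}
 Let $K$ and $K'$ be uniform modular lattices, with $x\in K$ and $x'\in K'$. For each $z\in K$ we have $\sigma^k(z)\geq x$ for all large $k$. Every isomorphism $f\colon U(x)\isomto U(x')$ extends uniquely to an isomorphism $K\isomto K'$.
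\end{lem}

\begin{proof}
 If $[z,w]$ has length $k$, then $w\leq\sigma^k(z)$ by induction on $k$. Taking $w=x\vee z$ proves the first claim. Isomorphisms commute with ascending operators. So $z\mapsto\sigma^{-k}f\sigma^k(z)$ is independent of $k$ for large $k$ and is the only possible extension. It preserves the order, and its inverse is obtained from $f^{-1}$ in the same way.
\end{proof}

\subsection{Local Division Algebras}

A \textbf{local division algebra} is a division algebra $D$ of finite dimension over a nonarchimedean local field. It may be commutative. It has a compact discrete valuation ring $\cO$, with maximal ideal $\fm$ and finite residue field $\cO/\fm\cong\F_q$.

\begin{ex}\label{ex:modules}
 Let $K_n(D)$ be the set of finitely generated left $\cO$-submodules that span $D^n$, ordered by reverse inclusion. This is a uniform modular lattice with $\Lambda^+=\fm\Lambda$, and $\mathrm{GL}_n(D)$ acts transitively on it. Hence
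 \[
  L_n(D):=U(\cO^n)=\{\text{submodules of finite colength in }\cO^n\}
 \]
 is a modular upho lattice. Its core is the subspace lattice of $\F_q^n$. Taking dual modules identifies the opposite lattice of $K_n(D)$ with $K_n(D^{\mathrm{op}})$. The complex $X_n(D):=X(K_n(D))$ is the Bruhat--Tits building of $\mathrm{PGL}_n(D)$.

 For instance, $L_n(\Q_p)$ is isomorphic to the lattice of subgroups of $p$-power index in $\Z^n$, ordered by reverse inclusion.
\end{ex}

\begin{prop}[Bruhat--Tits and Tits, {\cite{Tit86}; see \cite[Chapter~28]{Wei09}}]\label{prop:tits}
 For $n\geq4$, every thick, locally finite building of type $\widetilde A_{n-1}$ is isomorphic to $X_n(D)$ for some local division algebra $D$.
\end{prop}

The next lemma is a standard consequence of the fundamental theorem of projective geometry.

\begin{lem}\label{lem:recover}
 For $n\geq3$, the lattice $L_n(D)$ determines $n$ and the ring $D$.
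\end{lem}

\begin{proof}
 The number $n$ is the length of the core. To any submodule $N\subset\cO^n$ attach the lattice ideal
 \[
  I_N:=\{\Lambda\in L_n(D)\mid\Lambda\supset N\}.
 \]
 Since $N=\bigcap_k(N+\fm^k\cO^n)$, the ideal $I_N$ determines $N$. Conversely, let $I$ be a nonempty lattice ideal and put $N=\bigcap I$. Submodules of finite colength are open and closed in the compact module $\cO^n$. So each $\Lambda\in I_N$ contains a member of $I$, and $I=I_N$. Thus $L_n(D)$ determines the lattice of all submodules of $\cO^n$.

 In that lattice, ordered by inclusion, $DN\subset DN'$ holds if and only if the chains between $N\cap N'$ and $N$ have bounded length. We therefore recover the subspace lattice of $D^n$, which determines $D$ when $n\geq3$.
\end{proof}

\section{The Classification}

The following theorem is our main result.

\begin{thm}\label{thm:main}
 A lattice $L$ is modular and up-regular if and only if it is isomorphic to a product $L_1\times\dots\times L_k$, with $k\geq1$, in which each factor is one of the following:
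 \begin{enumerate}
  \item the chain $\N$;
  \item the walk poset $P(T_d,v_0)$ of the $d$-regular tree, where $3\leq d<\infty$;
  \item a walk poset $P(X,v_0)$, where $X$ is an oriented, thick, locally finite building of type $\widetilde A_2$;
  \item a lattice $L_n(D)$, where $n\geq4$ and $D$ is a local division algebra.
 \end{enumerate}
 These lattices are indecomposable, and the factors are unique up to order. A factor determines $d$ in case (2), the pointed directed graph $(X,v_0)$ in case (3), and the pair $(n,D)$ in case (4).

 The lattice $L$ is upho if and only if, in every factor of the form (3), the directed graph $X$ is vertex-transitive.
\end{thm}

In the next two subsections, $L$ is an up-regular modular lattice of degree $r$.

\subsection{The Ascending Operator}

For $y\neq0$, let $y^-$ be the meet of the lower covers of $y$. Put $0^-:=0$.

\begin{lem}\label{lem:meet}
 For all $x,x'\in L$ we have $(x\wedge x')^+=x^+\wedge x'^+$.
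\end{lem}

\begin{proof}
 Suppose that $x\leq y$ and $x\lessdot a$. Then $a\vee y$ equals $y$ or covers $y$, so $a\leq y^+$. Hence $x\mapsto x^+$ preserves the order. Dually, so does $y\mapsto y^-$.

 By (M1), $x$ is the meet of the coatoms of $[x,x^+]$, and $y$ is the join of the atoms of $[y^-,y]$. Thus $(x^+)^-\leq x$ and $y\leq(y^-)^+$. It follows that
 \[
  y\leq x^+\iff y^-\leq x.
 \]
 So $y\leq(x\wedge x')^+$ if and only if $y\leq x^+$ and $y\leq x'^+$.
\end{proof}

\begin{prop}\label{prop:shift}
 The ascending operator is an isomorphism $\sigma\colon L\isomto U(0^+)$.
\end{prop}

\begin{proof}
 Fix $x\in L$, and let $a_1,\dots,a_r$ be its upper covers.

 First we check that $a_i^+\neq x^+$. Otherwise all upper covers of $a_i$ lie in $C_x$. Each of them is a join of atoms of $C_x$, so it has the form $a_i\vee a_j$ with $j\neq i$. Then $a_i$ has at most $r-1$ upper covers, a contradiction.

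 Thus each of the $r$ intervals $[x^+,a_i^+]$ contains an upper cover of $x^+$. By Lemma~\ref{lem:meet}, $a_i^+\wedge a_j^+=x^+$ for $i\neq j$, so no upper cover of $x^+$ lies in two of these intervals. Since $x^+$ has only $r$ upper covers, each interval contains exactly one.

 From $x\leq a_i\leq x^+$ we get $a_i^+\in C_{x^+}$. Hence $a_i^+$ is a join of upper covers of $x^+$, and so it is itself an upper cover of $x^+$. We have shown that $\sigma$ maps the upper covers of $x$ bijectively onto those of $x^+$.

 By induction on the rank, $\sigma$ maps $L$ onto $U(0^+)$, and $\rho(x^+)-\rho(x)$ is constant. Finally, suppose that $x^+\leq y^+$. Then $(x\wedge y)^+=x^+$, so $\rho(x\wedge y)=\rho(x)$, and therefore $x\leq y$.
\end{proof}

By Proposition~\ref{prop:shift}, we can form an increasing sequence
\[
 L=L^{(0)}\subset L^{(1)}\subset L^{(2)}\subset\cdots
\]
of copies of $L$ in which each term is the filter $U(0^+)$ of the next. The union $\widehat L$ is a modular lattice containing each $L^{(j)}$ as a principal filter. Its ascending operator maps $L^{(j+1)}$ isomorphically onto $L^{(j)}$. Hence $\widehat L$ is uniform. We call it the \textbf{uniform extension} of $L$.

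\subsection{Splitting into Irreducible Factors}

We now compare the classes of $C_x$ with those of $C_a$ for an edge $x\lessdot a$. The interval $[a,x^+]$ lies in both. By Proposition~\ref{prop:shift}, $x^+$ is a coatom of $C_a$.

\begin{lem}\label{lem:transport}
 Let $x\lessdot a$, and suppose that $C_x$ has $k$ classes. Let $[x,t]$ be the irreducible factor of $C_x$ containing $a$. Then $C_a$ also has $k$ classes. One of them contains the edge $(x^+,a^+)$ and all edges of $[a,t]$. Each of the others contains exactly one of the $k-1$ classes of $[t,x^+]$.
\end{lem}

\begin{proof}
 Let $r_1$ be the number of atoms of $[x,t]$. The interval $[t,x^+]$ is isomorphic to the product of the other factors of $C_x$, so it has $r-r_1$ atoms.

 We first work in $C_t$, and claim that no edge of $[x^+,t^+]$ is in the same class as an edge of $[t,x^+]$. By Proposition~\ref{prop:shift}, $[x^+,t^+]\cong[x,t]$. This interval is irreducible, so all its edges belong to a single irreducible factor $E$ of $C_t$. Write
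 \[
  C_t=E\times E',\qquad x^+=(e,1_{E'}),
 \]
 and let $e'$ be a complement of $e$ in $E$. By \eqref{eq:dedekind},
 \[
  [0_E,e']\cong[e,1_E]\cong[x,t].
 \]
 Thus $r_1$ atoms of $C_t$ lie below $(e',0_{E'})$, and $r-r_1$ other atoms lie below $x^+$. These are all the atoms of $C_t$, so each atom of $E$ lies below $e$ or below $e'$.

 Suppose that $e\neq0_E$, and choose atoms $p\leq e$ and $p'\leq e'$. By (M2) there is a third atom below $p\vee p'$. If it were below $e$, then $p'\leq e$; if it were below $e'$, then $p\leq e'$. Both are impossible. Hence $e=0_E$, which proves the claim.

 Now we work in $C_a$. The interval $[t,a^+]$ lies in both $C_t$ and $C_a$. By (M3) and the claim, the edge $f:=(x^+,a^+)$ is not in the class of any edge of $[t,x^+]$. Next, apply (M3) to $[a,x^+]$. It shows that the edges of $[t,x^+]$ occupy $k-1$ classes of $C_a$, and that the edges of $[a,t]$, if there are any, occupy one further class. A maximal chain through
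 \[
  a\leq t\leq x^+\lessdot a^+
 \]
 meets every class of $C_a$. It therefore remains to show that, when $a\neq t$, the edge $f$ is in the class of the edges of $[a,t]$.

 Suppose not. Then our chain meets the class of $f$ exactly once, so
 \[
  C_a\cong[a,t]\times[t,x^+]\times\{0<1\}.
 \]
 Let $s\geq1$ be the number of atoms of $[a,t]$. Counting the atoms of $C_a$ gives $r=s+(r-r_1)+1$, that is, $r_1=s+1$. On the other hand, by (M2), each atom of $[a,t]$ lies above at least two atoms of $[x,t]$ other than $a$. Each such atom $b$ is counted only once, namely for $a\vee b$. Hence $r_1\geq2s+1$, a contradiction.
\end{proof}

In particular, all the intervals $C_x$ have the same number $k$ of classes.

\begin{lem}\label{lem:color}
 The edges of $L$ can be colored with the colors $1,\dots,k$ so that the following hold.
 \begin{enumerate}
  \item Two edges $(x,a)$ and $(x,b)$ have the same color if and only if they are in the same class of $C_x$.
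  \item Transposed edges have the same color.
  \item If $x\lessdot a\lessdot z$ and the two edges have different colors, then there is a diamond $x,a,b,z$.
 \end{enumerate}
\end{lem}

\begin{proof}
 A \emph{labeling} of $C_x$ is a map $\lambda$ from its edges to $\{1,\dots,k\}$ whose fibers are the classes. Let $x\lessdot a$. By Lemma~\ref{lem:transport}, there is a unique labeling $\lambda^a$ of $C_a$ such that
 \[
  \lambda^a=\lambda\ \text{ on }[a,x^+],\qquad \lambda^a(x^+,a^+)=\lambda(x,a).
 \]

 We claim that $(\lambda^a)^y=(\lambda^b)^y$ for every diamond $x,a,b,y$. Both labelings agree with $\lambda$ on $[y,x^+]$. The first takes the values
 \[
  (x^+,a^+)\mapsto\lambda(x,a),\qquad (a^+,y^+)\mapsto\lambda^a(a,y)=\lambda(a,y)=\lambda(x,b).
 \]
 By symmetry, the second takes the values
 \[
  (x^+,b^+)\mapsto\lambda(x,b),\qquad (b^+,y^+)\mapsto\lambda(x,a).
 \]
 Now $x^+,a^+,b^+,y^+$ is a diamond in $C_y$, and its opposite edges are in the same class. Hence the two labelings agree on a maximal chain through $y\leq x^+\lessdot a^+\lessdot y^+$. This chain meets every class, so the claim follows.

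 Choose a labeling $\lambda_0$ of $C_0$. Recursively, put $\lambda_y:=(\lambda_a)^y$ for a lower cover $a$ of $y$. Two distinct lower covers $a,b$ of $y$ both cover $a\wedge b$, so by the claim and induction the choice of $a$ does not matter. Give the edge $(x,a)$ the color $\lambda_x(x,a)$.

 Property (1) is clear. In a diamond $x,a,b,y$ we have
 \[
  \lambda_a(a,y)=\lambda_x(a,y)=\lambda_x(x,b).
 \]
 Transposed edges are connected by a ladder of diamonds, so (2) follows.

 For (3), suppose that $z\not\leq x^+$. Then $z\wedge x^+=a$ and $z\vee x^+=a^+$. So $(a,z)$ and $(x^+,a^+)$ are transposed edges of $C_a$, and
 \[
  \lambda_a(a,z)=\lambda_a(x^+,a^+)=\lambda_x(x,a).
 \]
 This contradicts the assumption on the colors. Hence $[x,z]$ is an interval of $C_x$, and we may take for $b$ a complement of $a$ in $[x,z]$.
\end{proof}

\begin{prop}\label{prop:product}
 There is an isomorphism $L\cong L_1\times\dots\times L_k$, where each $L_i$ is an up-regular modular lattice all of whose intervals $C_x$ are irreducible.
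\end{prop}

\begin{proof}
 Let $\rho_i(z)$ be the number of edges of color $i$ in a maximal chain of $[0,z]$. This does not depend on the chain. Indeed, two distinct lower covers of $z$ lie in a diamond with top $z$, so the assertion follows by induction from Lemma~\ref{lem:color}(2). By \eqref{eq:dedekind} and the same property,
 \begin{equation}\label{eq:valuation}
  \rho_i(x\vee y)+\rho_i(x\wedge y)=\rho_i(x)+\rho_i(y).
 \end{equation}
 Consequently,
 \[
  L_i:=\{x\in L\mid\rho_j(x)=0\text{ for all }j\neq i\}
 \]
 is closed downward and closed under joins.

 Let $z\in L$. By Lemma~\ref{lem:color}(2) and (3), we can interchange any two consecutive distinct colors in a maximal chain of $[0,z]$. Moving the color $i$ to the bottom, we obtain an element $z_i\in L_i$ with $z_i\leq z$ and $\rho(z_i)=\rho_i(z)$. If $w\in L_i$ and $w\leq z$, then $w\vee z_i\in L_i$ has rank at most $\rho_i(z)$, so $w\leq z_i$. Thus $z_i$ is the largest element of $L_i$ below $z$, and the maps
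 \[
  z\mapsto(z_1,\dots,z_k),\qquad (x_1,\dots,x_k)\mapsto x_1\vee\dots\vee x_k
 \]
 both preserve the order.

 We check that they are mutually inverse. The join of the $z_i$ lies below $z$ and has at least the same value of each $\rho_i$, so it equals $z$. Conversely, let $z=x_1\vee\dots\vee x_k$ with $x_i\in L_i$. Then $x_i\leq z_i$, and \eqref{eq:valuation} gives
 \[
  \rho(z_i)=\rho_i(z)\leq\sum_j\rho_i(x_j)=\rho(x_i).
 \]
 Hence $z_i=x_i$.

 For $x\in L_i$, the upper covers of $x$ in $L_i$ are those reached by an edge of color $i$. By Lemma~\ref{lem:color}(1), they are the atoms of one irreducible factor of $C_x$. This factor is therefore the interval $C_x$ formed in $L_i$. Finally, for every tuple $(x_1,\dots,x_k)$, the numbers of upper covers of $x_i$ in $L_i$ add up to $r$. Varying one coordinate shows that each $L_i$ is up-regular.
\end{proof}

\subsection{Identification of the Factors}

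\begin{proof}[Proof of Theorem~\ref{thm:main}]
 \emph{Every factor is on the list.} By Proposition~\ref{prop:product}, it suffices to treat an up-regular modular lattice $L$ of degree $r$ in which every $C_x$ is irreducible. Each interval $C_x$ of the uniform extension $\widehat L$ is carried to one of $L$ by a power of $\sigma$, so it is finite and irreducible as well. Let $n$ be the uniform rank.

 If $n=1$, then $r=1$ and $L\cong\N$. Let $n\geq2$. By Proposition~\ref{prop:hirai} and Lemma~\ref{lem:dictionary}, $X:=X(\widehat L)$ is an oriented, thick, locally finite building of type $\widetilde A_{n-1}$, and
 \[
  L\cong P(X,[0]).
 \]
 For $n=2$, the building is a tree in which every vertex has degree $r\geq3$. For $n=3$, we are in case (3). For $n\geq4$, Proposition~\ref{prop:tits} identifies $X$ with some $X_n(D)$. The two orientations agree up to sign and a constant. So the directed graph $X$ is that of $K_n(D)$ or that of its opposite $K_n(D^{\mathrm{op}})$. By Lemma~\ref{lem:dictionary} and Example~\ref{ex:modules}, $L$ is isomorphic to $L_n(D)$ or to $L_n(D^{\mathrm{op}})$.

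 \emph{Every lattice on the list occurs.} This is clear in cases (1) and (4). In cases (2) and (3), Proposition~\ref{prop:hirai} writes the building as $X(K)$. Replacing $K$ by its opposite if necessary, we obtain the given arrows. By Lemma~\ref{lem:dictionary}, the walk poset is a principal filter of $K$, hence a finitary modular lattice.

 In case (2) every element has $d$ upper covers. In case (3), the link of a vertex $v$ is a projective plane of some finite order $q_v$, and each edge at $v$ lies in $q_v+1$ chambers. By connectedness, $q_v=q$ is constant, so every element has $q^2+q+1$ upper covers. Finally, products of up-regular modular lattices are again up-regular and modular.

 \emph{Uniqueness.} A nontrivial product decomposition of a lattice on the list would decompose its irreducible interval $C_0$. So these lattices are indecomposable.

 Suppose that $L=\prod_iL_i=\prod_jL'_j$ with indecomposable factors, and regard all factors as ideals of $L$. An ideal of a finite product is the product of its intersections with the factors. Hence each $L'_j$ lies in a single $L_i$, and vice versa. So the two families of ideals coincide.

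 The four cases are distinguished by the length of $C_0$. In case (2), $d$ is the number of atoms. In case (4), we apply Lemma~\ref{lem:recover}. In case (3), an isomorphism $P(X,v_0)\cong P(X',v_0')$ extends to the uniform lattices by Lemma~\ref{lem:extend}. The extension commutes with $\sigma$, so it induces an isomorphism of pointed directed graphs $(X,v_0)\cong(X',v_0')$.

 \emph{The upho property.} A product of upho lattices is upho. Conversely, suppose that $L=\prod_jL_j$ is upho, and let $x\in L_i$. Then
 \[
  \prod_jL_j\cong U(x)=U_{L_i}(x)\times\prod_{j\neq i}L_j,
 \]
 where $U_{L_i}(x)$ is the principal filter of $x$ in $L_i$. This filter is indecomposable, because its interval $C_x$ is irreducible. By uniqueness, $U_{L_i}(x)\cong L_i$. Hence each $L_i$ is upho.

 The lattices in cases (1), (2) and (4) are upho. In case (3), the principal filter of $(v,m)$ is isomorphic to $P(X,v)$, and every vertex $v$ occurs by Lemma~\ref{lem:extend}. We saw that $P(X,v)\cong P(X,v_0)$ if and only if an automorphism of the directed graph sends $v$ to $v_0$. This completes the proof.
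\end{proof}

\begin{ex}
 The factors in cases (3) and (4) have degree at least $7$. So for $r\leq6$, the up-regular modular lattices of degree $r$ are all upho, and they correspond to the partitions of $r$ with no part equal to $2$. Their numbers for $r=1,\dots,6$ are
 \[
  1,\ 1,\ 2,\ 3,\ 4,\ 6.
 \]
 For $r=7$ there are already infinitely many modular upho lattices, namely $L_3(F)$ for the totally ramified finite extensions $F$ of $\Q_2$.
\end{ex}

We can now decide Conjectures~\ref{conj:stanley} and~\ref{conj:hopkins}.

\begin{cor}\label{cor:conjectures}
 \leavevmode
 \begin{enumerate}
  \item The modular upho lattices are exactly the finite products of copies of $\N$ and walk posets of oriented, thick, locally finite affine buildings of type A whose directed graphs are vertex-transitive.
  \item An indecomposable modular upho lattice with a complemented interval of rank four is the lattice of submodules of finite colength in $\cO^n$, where $n\geq4$ and $\cO$ is a possibly noncommutative discrete valuation ring with finite residue field.
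  \item Statement (2) is false if $\cO$ is required to be commutative. Conjecture~\ref{conj:stanley} is false even if noncommutative rings are allowed.
 \end{enumerate}
\end{cor}

\begin{proof}
 Statement (1) follows from Theorem~\ref{thm:main} and its proof. For (2), note that by (M1) a complemented interval $[x,y]$ lies in $C_x$. So the core has length at least four, and we are in case (4) of the theorem.

 For (3), let $R$ be a commutative discrete valuation ring with finite residue field. Completing $R$ does not change the lattice of submodules of finite colength in $R^n$. This lattice is therefore $L_n(F)$ for a local field $F$. By Lemma~\ref{lem:recover}, it is not isomorphic to $L_4(D)$ for the quaternion division algebra $D$ over $\Q_p$.

 Next, Radu \cite{Rad17} constructed a building $X$ of type $\widetilde A_2$ whose vertex links are Hughes planes of order $9$. It comes from a triangle presentation in the sense of \cite{CMSZ93}, so a group of automorphisms of its directed graph acts regularly on the vertices. Hence $P(X,v_0)$ is an indecomposable modular upho lattice whose core is the lattice of a non-Desarguesian projective plane. In contrast, the core of a lattice as in Conjecture~\ref{conj:stanley} is the subspace lattice of a vector space over the residue field, whether or not $R$ is commutative.
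\end{proof}

\begin{rem}
 Modularity cannot be weakened to upper semimodularity in Proposition~\ref{prop:shift}. The finite sets $S$ of positive integers with $\max S\leq|S|+1$ form an upper semimodular upho lattice \cite{Hop25}. In it, $S^+=\{1,\dots,|S|+2\}$ depends only on the rank of $S$.
\end{rem}

\section{Further Discussions}

\subsection{Multiplicability of Modular Upho Lattices}

Matsuoka \cite{Mat26} obstructs multiplicability by producing a regular group of automorphisms of a graph. For modular lattices, the analogous condition is both necessary and sufficient, provided that we let the group act on the uniform extension. The group is obtained by the usual construction of fractions for Garside monoids; see \cite{DDGKM15}.

\begin{thm}\label{thm:sabidussi}
 A modular upho lattice $L$ is multiplicable if and only if some subgroup of $\Aut(\widehat L)$ acts regularly on $\widehat L$.

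 If $L$ is multiplicable and indecomposable, and $L\not\cong\N$, then some group of automorphisms of the directed graph $X(\widehat L)$ acts transitively on the vertices with finite stabilizers.
\end{thm}

\begin{proof}
 Suppose first that $\Gamma\leq\Aut(\widehat L)$ acts regularly. Put
 \[
  M:=\{\gamma\in\Gamma\mid\gamma(0)\geq0\}.
 \]
 This is a cancellative monoid, and $\gamma\mapsto\gamma(0)$ is a bijection $M\to L$. We have $\gamma(0)\leq\gamma'(0)$ if and only if $\gamma^{-1}\gamma'\in M$. Hence $L$ is multiplicable.

 Conversely, let $*$ be a compatible monoid structure on $L$. Its identity is $0$. Left multiplication by $a$ is an isomorphism $L\isomto U(a)$. By Lemma~\ref{lem:extend}, it extends uniquely to some $\gamma_a\in\Aut(\widehat L)$, and uniqueness gives $\gamma_{a*b}=\gamma_a\gamma_b$. Put
 \[
  M:=\{\gamma_a\mid a\in L\},\qquad\delta:=\gamma_{0^+}.
 \]
 Automorphisms commute with $\sigma$. Therefore $\delta^k(0)=\sigma^k(0)$ for all $k\in\Z$, and $a*0^+=\gamma_a(0^+)=a^+$ for all $a\in L$. By Proposition~\ref{prop:shift},
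 \[
  L*0^+=U(0^+)=0^+*L,
 \]
 so $M\delta=\delta M$. It follows that $\Gamma:=\bigcup_{k\geq0}\delta^{-k}M$ is closed under multiplication. Each $a\in L$ lies below some $\sigma^k(0)$, so $\gamma_a\gamma_b=\delta^k$ for some $b\in L$. Hence $\Gamma$ is a group.

 The orbit $\Gamma(0)$ is the union of the filters $U(\sigma^{-k}(0))$, which is $\widehat L$. If $\delta^{-k}\gamma_a$ fixes $0$, then $a=\delta^k(0)$, and so $\gamma_a=\delta^k$. Thus $\Gamma$ acts regularly.

 For the last statement, note that $\Gamma$ acts transitively on the vertices of $X(\widehat L)$ and that the stabilizer of $[0]$ is $\langle\delta\rangle$. Conjugation by $\delta$ is an automorphism of $M$, so it permutes the finitely many atoms. These generate $M$, and hence some power $\delta^m$ with $m\geq1$ is central in $\Gamma$. The automorphisms $\delta^m$ and $\sigma^m$ agree at $0$ and commute with the transitive group $\Gamma$, so they are equal. Therefore $\delta^m$ acts trivially on $X(\widehat L)$, and the image of $\Gamma$ has finite vertex stabilizers.
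\end{proof}

In the other direction, suppose that a group $H$ acts regularly on the vertices of a directed graph $G$. Identify the vertices with $H$ so that $v_0$ is the identity. Then $P(G,v_0)$ is multiplicable under
\[
 (g,m)*(h,m'):=(gh,m+m'),
\]
just as for the Cayley graphs in \cite{Mat26}. This applies to $T_d$ and to Radu's building.

To treat the lattices $L_n(D)$, we quote four results.
\begin{enumerate}[label=(\alph*)]
 \item For all $n\geq3$ and all $q$, some subgroup of $\mathrm{PGL}_n(\F_q((t)))$ acts regularly on the vertices of $X_n(\F_q((t)))$ \cite{CS98}.
 \item A finite graded lattice is the core of only finitely many multiplicable upho lattices \cite[Section~3]{HL26}.
 \item For a local field $F$ and $n\geq3$, the automorphisms of $X_n(F)$ that shift the types by a constant form the group $\mathrm{PGL}_n(F)\rtimes\Aut(F)$. This is due to Tits; see \cite{Tit74,Wei09}.
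 \item If $F$ is a finite extension of $\Q_p$ and $n\geq9$, then no discrete subgroup of $\mathrm{PGL}_n(F)\rtimes\Aut(F)$ acts transitively on the vertices of $X_n(F)$ \cite{MS12}.
\end{enumerate}

\begin{cor}\label{cor:multiplicable}
 Let $n\geq3$, and let $q$ be a power of a prime $p$.
 \begin{enumerate}
  \item Infinitely many modular upho lattices have the subspace lattice of $\F_q^n$ as their core. Only finitely many of them are multiplicable, and $L_n(\F_q((t)))$ is one of these.
  \item If $n\geq9$ and $F$ is a finite extension of $\Q_p$, then $L_n(F)$ is not multiplicable. In particular, the lattice of subgroups of $p$-power index in $\Z^n$ is not multiplicable.
 \end{enumerate}
\end{cor}

\begin{proof}
 There are extensions of $\Q_p$ with residue field $\F_q$ and any given ramification index, and they are pairwise non-isomorphic. So (1) follows from Lemma~\ref{lem:recover}, (a) and (b).

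 If $L_n(F)$ is multiplicable, then Theorem~\ref{thm:sabidussi} and (c) give a vertex-transitive subgroup of $\mathrm{PGL}_n(F)\rtimes\Aut(F)$ with finite vertex stabilizers. Vertex stabilizers in the ambient group are open, so this subgroup is discrete. For $n\geq9$ this contradicts (d).
\end{proof}

\begin{rem}
 For $n\geq9$, the lattices $L_n(\F_p((t)))$ and $L_n(\Q_p)$ have the same core, and hence the same rank-generating function \cite{Hop25}. The first is multiplicable and the second is not. So multiplicability of a modular upho lattice cannot be read off from its core.
\end{rem}

\subsection{Open problems}

Theorem~\ref{thm:main} gives an explicit list of the indecomposable modular upho lattices whose core does not have rank three. In rank three it identifies them with the vertex-transitive oriented buildings of type $\widetilde A_2$, for which no list is known. The remaining questions are therefore questions about buildings.

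\begin{ques}
 Which finite projective planes are cores of modular upho lattices? Is each of them the core of only countably many?
\end{ques}

For the subspace lattices of rank at least four, Theorem~\ref{thm:main} shows that the number of modular upho lattices with a given core is countably infinite.

Corollary~\ref{cor:multiplicable} decides multiplicability in high rank when the division algebra is commutative. It suggests the following question.

\begin{ques}
 For all sufficiently large $n$, is $L_n(D)$ multiplicable only when $D\cong\F_q((t))$ for some $q$?
\end{ques}

Finally, our results do not decide the conjecture of \cite{Mat26} that the rank sequence of every upho poset is realized by a monoid.

\end{document}
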